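\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sign}{sign}

\title{Interpreting Deep Learning by Proving That Trained Networks Perform Real Space Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what the layers of a trained deep network compute on Ising data. Gong and Xia showed that a coupling constant attached to the output of a fully connected sigmoid network can be made to converge, under simulated annealing, to the trivial fixed point of the renormalization group (RG). We prove that such a network learns the RG transformation itself when it is trained to reconstruct its input linearly from binary block spins. For the Ising chain and layers of width $N/2^l$, the coupling of layer $l$ approaches $\operatorname{artanh}((\tanh J)^{2^l})$. The error is $O(\lambda\log^2(1/\lambda))$ for weight decay $\lambda$, uniformly in $N$. More generally, in every dimension the optimal coarse grainings, among all deterministic or random rules, are decimations. This holds for the ordinary squared error at small coupling, and for a nearly whitened squared error at every subcritical coupling, hence for every $J>0$ on the chain. The main tool is a Friedgut--Kalai--Naor theorem for linear spans of Boolean functions, with a constant independent of the number of variables and of the number of functions.
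\end{abstract}

\section{Introduction}

A trained deep network is given by a large array of weights, from which it is rarely possible to say what the layers compute. One proposed interpretation is that they perform the coarse graining of the renormalization group \cite{Kad}. To prove this in a given model, one has to identify the maps that training selects and compare them with the RG transformation.

Mehta and Schwab \cite{MS} related variational RG to restricted Boltzmann machines and wrote down a network that decimates the Ising chain. Koch-Janusz and Ringel \cite{KR} trained block rules by maximizing mutual information. Lenggenhager et al.\ \cite{Len} found that this principle favours decimation on the chain, within a parametric family of rules on blocks fixed in advance. Autoencoders for Ising data have been studied numerically, for example in \cite{WK}. Optimal autoencoders are known in the linear case \cite{BH} and for shallow one-bit encoders of Gaussian data \cite{She}. For non-Gaussian data, K\"ogler et al.\ \cite{Kog} give evidence that the best shallow encoder can change from a random rotation to the identity.

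The closest work is that of Gong and Xia \cite{GX}, extended to an exponential family in \cite{GX2}. They train a fully connected sigmoid network by simulated annealing, define an output coupling $J_t$ by matching partition functions, and obtain $J_t\to0$. Both papers concern the fixed point only and do not identify the learned map. Moreover, in \cite{GX} the optimal weights are zero, so the limiting network is constant, and the limit of $J_t$ is determined by a free normalizing function (Remark \ref{rem:free}).

We keep their architecture and training algorithm. We replace their loss by a reconstruction loss, which uses no labels and is given no information about the lattice beyond the data. We read the coupling of a layer from the distribution of that layer, so no free function appears. Our results are the following.
\begin{itemize}
\item If the span of $M$ binary variables is close to the linear functions of the spins, then these variables are close to $M$ distinct spins (Theorem \ref{thm:rigid}). For one variable and independent spins this is the balanced case of the theorem of Friedgut, Kalai and Naor \cite{FKN}.
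\item The optimal coarse grainings are decimations, in every dimension and with thresholds independent of the volume. The retained sites are equally spaced on the chain. In higher dimensions, at small coupling and with half of the sites retained, they form a checkerboard (Theorem \ref{thm:opt}).
\item A deep network trained end to end finds these decimations. On the chain its successive layers follow the whole RG trajectory, and $J^*=0$ is recovered as the end of that trajectory (Theorem \ref{thm:deep}).
\end{itemize}

\section{Background}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$ norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For a matrix $B$, $\|B\|$ is the operator norm and $\|B\|_\Sigma\ge\|B\|$ is the largest absolute row or column sum. Entropy $\HH$ and mutual information $\MI$ use natural logarithms.

\subsection{Deep neural network}

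The input is a centred random vector $x\in\{\pm1\}^N$ with covariance $C$. The network has $L\ge1$ fully connected layers of widths $M_1,\dots,M_L$:
\[
u^{(0)}=x,\qquad u^{(l)}=f\big(W^{(l)}u^{(l-1)}+b^{(l)}\big),\qquad f(z)=\frac1{1+e^{-z}}.
\]
Fix a set $\cR\subset\{1,\dots,L\}$ of \emph{read-out layers} containing $L$. For $l\in\cR$, the \emph{block spins} $h^{(l)}_j\in\{\pm1\}$ are independent given $x$, with $\PP(h^{(l)}_j=1\mid x)=u^{(l)}_j$. They are used only for the read-out, and the forward pass is deterministic. For a positive definite matrix $A$ put $|v|_A^2=v^TAv$. The loss is
\begin{equation}\label{eq:loss}
\cL(\Theta)=\frac12\sum_{l\in\cR}\E\big|x-V^{(l)}h^{(l)}-c^{(l)}\big|_A^2+\lambda|\Theta|^2,
\end{equation}
where $\Theta$ collects all the $W^{(l)},b^{(l)},V^{(l)},c^{(l)}$. The expectation is a finite sum, so $\cL$ is smooth. Training is by simulated annealing,
\begin{equation}\label{eq:sde}
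d\Theta_t=-\nabla\cL(\Theta_t)\,dt+\sqrt{\eta_t}\,dB_t .
\end{equation}

\begin{lemma}\label{lem:anneal}
For $\lambda>0$ there is a schedule $\eta_t\to0$ such that $\cL(\Theta_t)\to\min\cL$ in probability, for every initial distribution.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1]{FT}, which states the following. Let $F$ be smooth on Euclidean space, with $\min F=0$, $F\to\infty$ at infinity and $\int e^{-F}<\infty$. Suppose that
\[
c_*=\sup_{p,q}\ \inf_{\text{paths }\gamma\text{ from }p\text{ to }q}\Big(\max_\gamma F-F(p)-F(q)\Big)<\infty .
\]
If $c>c_*$ and $\beta_s=c^{-1}\log(e^c+s)$, then from any starting point the solution of $dX_s=dB_s-\frac12\beta_s\nabla F(X_s)ds$ exists for all time, and $F(X_s)\to0$ in probability.

Take $F=\cL-\min\cL$. Since $\cL\ge\lambda|\Theta|^2$, only $c_*$ needs checking. When all $V^{(l)},c^{(l)}$ vanish, $\cL=c_0+\lambda|\Theta|^2$ with $c_0=\frac12|\cR|\tr(AC)$. From any $\Theta$, first shrink these read-out parameters linearly to zero, and then shrink the others. As $\cL$ is convex in the read-out parameters, it stays below $\cL(\Theta)+c_0$ along this path. Hence $c_*\le c_0$. The time change $t=\frac12\int_0^s\beta$ gives \eqref{eq:sde} with $\eta_t=2/\beta_{s(t)}$. Random initial values follow by dominated convergence.
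\end{proof}

\subsection{Renormalization group}

Let $\Lambda=(\mathbb Z/n\mathbb Z)^d$ with $n\ge3$ and $N=n^d$, and write $|i-k|$ for the graph distance. The input has the Ising law
\[
\mu(x)=\frac1{Z(J)}\exp\Big(J\sum_{\text{edges }\{i,k\}}x_ix_k\Big),\qquad \tau=\tanh J .
\]
Throughout, $0<J\le\bar J<J_c(d)$, where $J_c(d)$ is the critical coupling and $J_c(1)=\infty$. The letter $K$ denotes constants that depend only on $d$ and $\bar J$ and may change from line to line. For $d=1$ we write $\mu=\mu_{N,J}$. The following RG step is classical.

\begin{lemma}\label{lem:rg}
Let $d=1$ and $N=bM$ with $M\ge3$. Then $(x_b,x_{2b},\dots,x_{Mb})$ has law $\mu_{M,J^{[b]}}$, where $\tanh J^{[b]}=\tau^b$.
\end{lemma}

\begin{proof}
For signs $x,y,z$ we have $e^{Jxy}=(1+\tau xy)\cosh J$ and $\sum_y(1+\tau xy)(1+\tau'yz)=2(1+\tau\tau'xz)$. Apply this to each discarded site.
\end{proof}

Thus $J^{[2]}=\frac12\log\cosh2J$, and the iterates $J^{[2^l]}$ tend to the fixed point $J^*=0$.

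For a random vector $h\in\{\pm1\}^M$ with $M\ge3$, put
\[
\rho(h)=\max_{\pi,s}\frac1M\sum_{j\in\mathbb Z/M\mathbb Z}s_js_{j+1}\E\,h_{\pi(j)}h_{\pi(j+1)},
\]
where $\pi$ is a permutation and the $s_j$ are signs. If $h$ has full support, then $0\le\rho(h)<1$. Let $\rho_M(J')$ be the nearest neighbour correlation of $\mu_{M,J'}$. We define the \emph{coupling constant} $\hat J(h)\ge0$ by $\rho_M(\hat J(h))=\rho(h)$. It is the coupling of the Ising ring that best fits the law of $h$ in relative entropy, when the neurons may be reordered and their signs changed.

\begin{remark}\label{rem:free}
In \cite{GX} the coupling is instead defined by $Z(J)=e^{Ng(t)}\Psi_t(J_t)$, where $\Psi_t(a)=\E\sum_x\exp(a\sum_{j=1}^M u^{(L)}_ju^{(L)}_{j+1})$ and $g$ is a smooth function with $g(0)=0$. Their loss drives every output to $\frac12$ in probability, so $\Psi_t(a)\to2^Ne^{Ma/4}$. Each $\Psi_t$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. Therefore
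\[
g(t)=\frac{1-e^{-t}}N\Big(\log Z(J)-N\log2-\frac{Ma}4\Big)
\]
gives $J_t\to a$ for any prescribed $a$. The function used in \cite{GX} is the one with $a=0$. This is why we change the loss and the definition of the coupling.
\end{remark}

We collect the properties of $\mu$ that we need. Let $\mathsf A$ be the adjacency matrix of $\Lambda$. For translation invariant matrices we use the submultiplicative norm $\|B\|_*=\sum_k(1+|k|)|B_{0k}|\ge\|B\|_\Sigma$.

\begin{lemma}\label{lem:ising}
Let $\kappa=e^{-8d\bar J}$. There is $\sigma=\sigma(d,\bar J)\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] $\Var\big(\sum_ia_ix_i+\sum_{i<k}a_{ik}x_ix_k\big)\ge\kappa\big(\sum_ia_i^2+\sum_{i<k}a_{ik}^2\big)$.
\item[(b)] If $F:\mathbb R^N\to\mathbb R$ is convex and $1$-Lipschitz, then $\E e^{s(F(x)-\E F(x))}\le e^{\sigma^2s^2/2}$ for all real $s$.
\item[(c)] For nonempty $S\subset\Lambda$, the regression matrix $V_S=C_{\Lambda S}C_{SS}^{-1}$ satisfies $\|V_S\|_\Sigma\le K$.
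\item[(d)] If $\tau\le1/(4d)$, then $\|C-I-\tau\mathsf A\|_*\le K\tau^2$.
\end{enumerate}
In particular $\kappa I\preceq C\preceq\sigma^2I$, and $\|z\|_8\le K\|z\|_2$ for every affine function $z$ of $x$.
\end{lemma}

\begin{proof}
(a) Use the Edwards--Sokal coupling \cite{ES}. Given $x$, open each edge with equal end spins independently with probability $1-e^{-2J}$. Given the open edges, the clusters carry independent uniform signs. The conditional variance is the sum of the squares of the nonconstant coefficients of the polynomial in these signs. One coefficient is $a_i$ if $i$ is isolated, and one is $a_{ik}$ if both $i$ and $k$ are isolated. Each of these events has probability at least $e^{-8dJ}$.

(b) Sharpness of the phase transition \cite{ABF,DT} gives
\begin{equation}\label{eq:decay}
0\le C_{ik}\le Ke^{-|i-k|/K}.
\end{equation}
Indeed, the finite-set criterion and modified Simon inequality of \cite{DT} apply at $\bar J$ on all large tori, small tori only affect $K$, and correlations increase with $J$. So the susceptibility is bounded.

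By \cite[Theorem 1.1]{BD}, a ferromagnetic Ising model satisfies $\Ent(F^2)\le K\sum_i\E(F(x)-F(x^i))^2$, where $x^i$ is $x$ with spin $i$ flipped. The constant is bounded in terms of the susceptibility and the norm of the coupling matrix. The single-site conditional probabilities of $\mu$ are bounded below, and $\Var F\le\Ent(F^2)$ for $F\ge0$ under any probability measure. Hence
\[
\Ent F\le K\sum_i\E\,\Ent\big(F\mid(x_k)_{k\ne i}\big)\qquad(F\ge0).
\]
By \cite[Proposition 5.4]{AKPS}, a law on $[-1,1]^N$ with this property has two-sided subgaussian concentration for convex $1$-Lipschitz functions, with a constant depending only on $K$. This is (b).

(c) We use the Combes--Thomas argument \cite{CT}. Fix $k\in S$ and conjugate $C_{SS}$ by the diagonal matrix with entries $e^{a|i-k|}$. This changes it in operator norm by at most $\max_i\sum_jC_{ij}(e^{a|i-j|}-1)$. By \eqref{eq:decay}, this is at most $\kappa/2$ for some $a=a(d,\bar J)>0$. Since $C_{SS}\succeq\kappa I$, we get $|(C_{SS}^{-1})_{ik}|\le2\kappa^{-1}e^{-a|i-k|}$. Together with \eqref{eq:decay}, this proves (c).

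(d) Griffiths' inequalities give $C\ge I+\tau\mathsf A$ entrywise. By Fisher's bound \cite{Fis}, $C_{ik}$ is at most the sum of $\tau^{\text{length}}$ over self-avoiding walks from $i$ to $k$. So the norm is at most $\sum_{m\ge2}(1+m)(2d\tau)^m$.
\end{proof}

\section{A simple case: one layer of block spins}

\subsection{Introduction of the model}

We first consider one layer of block spins, with no restriction on how it is computed. A \emph{coarse graining} is any random vector $h\in\{\pm1\}^M$, $1\le M\le N$, jointly distributed with $x$. A \emph{decimation} is a coarse graining $(s_jx_{i_j})_{j\le M}$ with fixed signs $s_j$ and distinct sites $i_j$. Its site set is $S=\{i_1,\dots,i_M\}$, and its distance from $h$ is
\[
\cE=\sum_{j=1}^M\PP(h_j\ne s_jx_{i_j}).
\]

For any family $h=(h_1,\dots,h_m)$ of real random variables with finitely many values, let $\Pi_h$ be the orthogonal projection in $L^2$ onto the span of the $h_j-\E h_j$. It acts on random vectors coordinatewise. With $\Sigma_h=\Cov(x-\Pi_hx)$, the best reconstruction error is
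\[
\Phi(h)=\min_{V,c}\E|x-Vh-c|_A^2=\tr(A\Sigma_h).
\]
Define the \emph{defect} $D(h)=m-\tr(\Pi_h\Pi_x)\ge0$. The coordinates of $C^{-1/2}x$ are an orthonormal basis of the range of $\Pi_x$, so
\begin{equation}\label{eq:white}
\tr(C^{-1}\Sigma_h)=N-m+D(h).
\end{equation}
If a coarse graining $h$ is at distance $\cE$ from a decimation with site set $S$, the same reasoning gives
\begin{equation}\label{eq:easy}
D(h)\le M-\tr(\Pi_h\Pi_{x_S})=\tr\big(C_{SS}^{-1}\Cov(x_S-\Pi_hx_S)\big)\le4\cE/\kappa .
\end{equation}

\subsection{Rigidity of decimation}

The first theorem reverses \eqref{eq:easy}. By that inequality, its linear dependence on the defect is optimal.

\begin{theorem}\label{thm:rigid}
Every coarse graining $h$ is within distance $\cE\le KD(h)$ of a decimation. The constant does not depend on $N$ or $M$.
\end{theorem}

The covariance of $h$ may have very large eigenvalues. Then a few nonlinear directions of the span could be shared by all the $h_j$, so the theorem of \cite{FKN} cannot be applied one variable at a time. We show that these directions carry too little information about $x$ to matter. Part (a) of the next lemma is a form of the inequality of Russo and Zou \cite{RZ} and Xu and Raginsky \cite{XR}.

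\begin{lemma}\label{lem:info}
\begin{enumerate}
\item[(a)] Let $y$ be a random vector and $x'$ a copy of $x$ independent of $y$. If $F_y$ is convex and $\ell(y)$-Lipschitz for each $y$, then
\[
\big|\E[F_y(x)-F_y(x')]\big|\le\sigma\sqrt{2\,\MI(x;y)\,\E\ell(y)^2}.
\]
\item[(b)] Let $\xi$ be a random vector with finitely many values, and let $\gamma_i$ be the eigenvalues of $\E\xi\xi^T$. Let $P$ be the spectral projection for the eigenvalues above $a$, and let $Z$ be a standard Gaussian vector independent of $(x,\xi)$. Then $y=P(\xi+Z)$ satisfies $\MI(x;y)\le\MI(\xi;y)\le\frac12\sum_{\gamma_i>a}\sqrt{\gamma_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y$, the variational formula for relative entropy and Lemma \ref{lem:ising}(b) bound the difference of means by $\sigma\ell(y)\sqrt{2\,\mathrm{KL}(\mathrm{Law}(x\mid y)\,\|\,\mu)}$. Cauchy--Schwarz gives (a). Part (b) follows from data processing, the Gaussian channel bound $\frac12\sum_{\gamma_i>a}\log(1+\gamma_i)$, and $\log(1+\gamma)\le\sqrt\gamma$.
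\end{proof}

\begin{lemma}\label{lem:defect}
Let $h$ be a family of $m$ real random variables with finitely many values.
\begin{enumerate}
\item[(a)] $D(h)$ is unchanged by an invertible linear substitution, and does not increase when members are deleted.
\item[(b)] Let $q=(1-\Pi_x)(h-\E h)$. If $B$ is positive definite and $B\succeq\Cov h$, then $\tr(B^{-1}\Cov q)\le D(h)$.
\item[(c)] $D(h)\ge m-K_0\HH(h)$, where $K_0=2\sigma^2/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A substitution preserves the span. Deleting one member lowers $m$ by one and $\tr(\Pi_h\Pi_x)$ by at most one.

(b) Let $G=\Cov h$, with pseudoinverse $G^+$. Then $\tr(G^+\Cov q)=\tr(\Pi_h(1-\Pi_x))\le D(h)$. Since $\Cov q\preceq G$, the matrix $\Cov q$ vanishes on $\ker G$. So for $s>0$,
\[
\tr\big((B+sI)^{-1}\Cov q\big)\le\tr\big((G+sI)^{-1}\Cov q\big)\le\tr(G^+\Cov q).
\]
Let $s\to0$.

(c) Put $v=\E[x\mid h]$. Lemma \ref{lem:info}(a) with $y=h$ and $F_y(x)=v\cdot x$ gives $\E|v|^2\le2\sigma^2\HH(h)$. Also $\tr(\Pi_h\Pi_x)=\tr(C^{-1}\Cov\Pi_hx)\le\kappa^{-1}\E|v|^2$.
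\end{proof}

Let $\varphi(z)=\big||z|-1\big|$ be the distance from $z$ to $\{\pm1\}$. Put $x_0=1$. For $v=(v_0,\dots,v_N)$, let $\psi(v)$ be the distance from $v$ to the set of signed basis vectors $\{\pm e_0,\dots,\pm e_N\}$. The next lemma adapts the squaring argument of \cite{FKN}.

\begin{lemma}\label{lem:one}
If $z=\sum_{i=0}^Nv_ix_i$, then $\psi(v)\le K\,\E\varphi(z)$.
\end{lemma}

\begin{proof}
We have $\sqrt\kappa|v|\le\|z\|_2\le\sigma|v|$. If $\|z\|_2\le\frac12$, then $\E\varphi(z)\ge\frac12$ and $\psi(v)\le K$. So assume $|v|\ge1/(2\sigma)$. Choose $i$ with $|v_i|$ maximal. Changing the sign of $v$, we may assume $v_i>0$, and then $\psi(v)=|v-e_i|$. Put $w=v-v_ie_i$. Lemma \ref{lem:ising}(a) gives
\[
\Var(z^2)\ge4\kappa\sum_{k<l}v_k^2v_l^2=2\kappa\Big(|v|^4-\sum_kv_k^4\Big)\ge2\kappa|v|^2|w|^2 .
\]
On the other hand, $\Var(z^2)\le\E[\varphi(z)^2(1+|z|)^2]\le K|v|^2\|\varphi(z)\|_4^2$. Hence $|w|\le K\|\varphi(z)\|_4$. Since $|v_i-1|\le\varphi(z)+|z-v_ix_i|$, it follows that $\psi(v)\le K\|\varphi(z)\|_4$. Finally, $\varphi(z)\le|z-x_i|$ gives $\|\varphi(z)\|_8\le K\psi(v)$. By H\"older's inequality,
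\[
\psi(v)\le K\|\varphi(z)\|_1^{1/7}\|\varphi(z)\|_8^{6/7}\le K\|\varphi(z)\|_1^{1/7}\psi(v)^{6/7}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $\epsilon_0\in(0,\frac14)$ be a constant, small enough for Steps 1 and 2. Call $h_j$ \emph{far} if $\PP(h_j\ne sx_i)>\epsilon_0$ for every site $i$ and sign $s$. For every other $j$, after changing the sign of $h_j$ if necessary, choose a site $i_j$ with $\epsilon_j:=\PP(h_j\ne x_{i_j})\le\epsilon_0$. Among the variables assigned to the same site, call one the \emph{leader} and the others \emph{duplicates}. By Lemma \ref{lem:defect}(a), any subfamily gives a lower bound for the defect, so we treat the three kinds separately.

\medskip\noindent\emph{Step 1: the leaders.}
In this step $h$ is the family of leaders, $S$ is their site set and $\cE_1=\sum_j\epsilon_j$. Put $\xi=h-x_S\in\{0,\pm2\}^S$ and $\Gamma=\E\xi\xi^T$, so that $\tr\Gamma=4\cE_1$. Let $T=\sum_i\min(\gamma_i,1)$, where the $\gamma_i$ are the eigenvalues of $\Gamma$. We claim that
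\begin{equation}\label{eq:T}
\cE_1\le576\,\sigma^4\,T .
\end{equation}
We may assume $T<\cE_1/2$. Take $y=P(\xi+Z)$ as in Lemma \ref{lem:info}(b), with $a=1$. Then $\E|y-\xi|^2=T$. Since $P$ has rank at most $T$, Cauchy--Schwarz gives $\MI(x;y)\le\sqrt{T\cE_1}$.

Let $\xi'$ be a point of $\{0,\pm2\}^S$ nearest to $y$. Then $\E|\xi'-\xi|^2\le4T$, and so $\E|\xi'|^2\le8\cE_1+8T\le12\cE_1$. The nonzero entries of $\xi'-\xi$ have modulus at least $2$, so $\E|\xi'-\xi|_1\le2T$. As $\E\,x_S\cdot\xi=-2\cE_1$, we obtain $|\E\,x_S\cdot\xi'|\ge\cE_1$. Lemma \ref{lem:info}(a) with $F_y(x)=x_S\cdot\xi'$ now gives $\cE_1^2\le24\sigma^2\cE_1\sqrt{T\cE_1}$, which is \eqref{eq:T}.

Let $\xi^0$ be the projection of $\xi$ onto the affine functions of $x$, and let $\Gamma^0=\E\xi^0(\xi^0)^T$. We have
\[
\|\xi_j^0\|_2^2=\E\xi_j\xi_j^0\le\|\xi_j\|_{4/3}\|\xi_j^0\|_4\le K\epsilon_j^{3/4}\|\xi_j^0\|_2,
\]
so $\tr\Gamma^0\le K\sqrt{\epsilon_0}\,\cE_1$. In Lemma \ref{lem:defect}(b), $q=\xi-\xi^0$ and $\Cov q=\Gamma-\Gamma^0$. Also $\Cov h\preceq2C_{SS}+2\Gamma\preceq2\sigma^2(I+\Gamma)$. Therefore
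\[
2\sigma^2D(h)\ge\tr\big((I+\Gamma)^{-1}\Gamma\big)-\tr\Gamma^0\ge T/2-K\sqrt{\epsilon_0}\,\cE_1 .
\]
By \eqref{eq:T}, $\cE_1\le KD(h)$ when $\epsilon_0$ is small enough.

\medskip\noindent\emph{Step 2: the duplicates.}
Suppose there are $m_2$ duplicates. Subtract from each its leader, which is an invertible substitution. Each difference takes values in $\{0,\pm2\}$ and is nonzero with probability at most $2\epsilon_0$. Its entropy is thus at most $1/(2K_0)$ when $\epsilon_0$ is small enough. By Lemma \ref{lem:defect}(a,c), the defect of the original family is at least $m_2/2$. We now fix $\epsilon_0$.

\medskip\noindent\emph{Step 3: the far variables.}
In this step $h$ is the family of far variables, of size $m\ge1$. Let $\eta\in(0,\frac12)$ be a constant chosen below. Define
\[
a_0=1,\qquad a_{k+1}=a_k^2/\eta^4,\qquad k_*=\lceil\eta^{-2}\rceil,\qquad\delta=\eta^2/a_{k_*}.
\]
We show that $D(h)\ge\delta m$. Suppose instead that $D(h)<\delta m$.

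We split the spectrum of $G=\Cov h$ into three parts, as in the spectral proof of the regularity lemma \cite{Tao}. Since $\tr G\le m$, there is $k<k_*$ such that the eigenvalues in $(a_k,a_{k+1}]$ have sum at most $\eta^2m$. Let $P_1,P_2,P_3$ be the spectral projections of $G$ for $[0,a_k]$, $(a_k,a_{k+1}]$ and $(a_{k+1},\infty)$. Write $h-\E h=Wx+q$, with $q$ as in Lemma \ref{lem:defect}(b). With an independent standard Gaussian vector $Z$,
\begin{gather*}
h=y+P_1Wx+\zeta,\\
y=\E h+P_3(h-\E h+Z),\qquad\zeta=P_1q+P_2(h-\E h)-P_3Z .
\end{gather*}
The three parts satisfy
\begin{equation}\label{eq:three}
\MI(x;y)\le\MI(h;y)\le\frac{\eta^2m}{2a_k},\qquad\|P_1W\|^2\le\frac{a_k}\kappa,\qquad\E|\zeta|^2\le3\eta^2m .
\end{equation}
For the first bound, Lemma \ref{lem:info}(b) gives $\MI(h;y)\le\tr G/(2\sqrt{a_{k+1}})$. The second follows from $WCW^T\preceq G$. For the third, Lemma \ref{lem:defect}(b) with $B=a_kP_1+G(P_2+P_3)$ gives $\E|P_1q|^2\le a_kD(h)\le\eta^2m$. The other two terms of $\zeta$ contribute at most $\eta^2m$ and $\operatorname{rank}P_3\le m/a_{k+1}\le\eta^2m$.

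Let $w_j$ be the rows of $P_1W$, and put $F_y(x)=\sum_j\varphi(y_j+w_j\cdot x)$. Since $h_j=\pm1$, we have $\E F_y(x)\le\E|\zeta|_1\le\sqrt3\,\eta m$. The identity $\varphi(z)=2(|z|-1)_+-(|z|-1)$ expresses $F_y$ as a difference of two convex functions, each with Lipschitz constant at most $2\sqrt{ma_k/\kappa}$. Apply Lemma \ref{lem:info}(a) to both. By \eqref{eq:three} the factor $a_k$ cancels, and $\E F_y(x')\le K\eta m$. As $x'$ is independent of $y$, Lemma \ref{lem:one} gives $\sum_j\E\psi(y_j,w_j)\le K\eta m$. Thus
\[
p_j:=\E|\zeta_j|+8\sigma\,\E\psi(y_j,w_j)\qquad\text{satisfy}\qquad\sum_jp_j\le K\eta m,
\]
with $K$ independent of $\eta$. There are two cases.

If $|w_j|\le\frac12$, then $|w_j|\le\psi(y_j,w_j)$ for every value of $y_j$. Hence
\[
\PP(h_j\ne\sign y_j)\le\E|h_j-y_j|\le\E|\zeta_j|+\sigma|w_j|\le p_j .
\]

If $|w_j|>\frac12$, let $se_i$, with $i\ge1$, be a signed basis vector nearest to $w_j$. For every value of $y_j$ we have $|(y_j,w_j)-se_i|\le4\psi(y_j,w_j)$. Indeed, either $se_i$ realizes the distance $\psi$, or one of $\pm e_0$ does. In the latter case $\psi>\frac12$, and the left side is at most $\psi+\sqrt2$. Because $h_j$ is far,
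\[
2\epsilon_0\le\E|h_j-sx_i|\le\E|\zeta_j|+\E|y_j|+\sigma|w_j-se_i|\le p_j .
\]

In both cases $\PP(h_j\ne\sign y_j)\le p_j/(2\epsilon_0)$. Let $\HH_2$ be the binary entropy function. When $K\eta/\epsilon_0\le\frac12$, Fano's inequality for each coordinate and the concavity of $\HH_2$ give
\[
\HH(h)=\MI(h;y)+\HH(h\mid y)\le m\big(\eta^2/2+\HH_2(K\eta/\epsilon_0)\big).
\]
Choose $\eta$ so small that this is at most $m/(2K_0)$. Lemma \ref{lem:defect}(c) gives $D(h)\ge m/2\ge\delta m$, a contradiction.

\medskip
Finally, assign distinct unused sites to the duplicates and the far variables, which is possible because $M\le N$. For the original family $h$, the resulting decimation has $\cE\le\cE_1+m_2+m\le KD(h)$.
\end{proof}

\subsection{Establishing the correspondence}

We use either of two metrics in the loss, with $J_0$ and $\alpha_0$ given by Theorem \ref{thm:opt}.
\begin{enumerate}
\item[(I)] \emph{Ordinary squared error:} $A=I$ and $J\le J_0$. In this case we set $\alpha=1$ and $\bar J=1/(4d)$.
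\item[(II)] \emph{Nearly whitened squared error:} $A=C^{-1}+\alpha I$ with $0<\alpha\le\alpha_0$, for any $J\le\bar J<J_c(d)$.
\end{enumerate}
Neither metric specifies blocks, a sublattice or a target coupling. Write $\Sigma_S=\Sigma_{x_S}$ and
\[
U(S)=\tr\Sigma_S,\qquad U_M^*=\min_{|S|=M}U(S),\qquad\Phi_M^*=\min_{|S|=M}\Phi(x_S).
\]

\begin{theorem}\label{thm:opt}
There are $J_0=J_0(d)>0$ and $\alpha_0=\alpha_0(d,\bar J)\in(0,1]$ such that the following holds in cases (I) and (II). For every coarse graining $h$ there is a decimation whose site set $S$ and distance $\cE$ from $h$ satisfy
\begin{equation}\label{eq:stab}
\cE+\alpha\big(U(S)-U_M^*\big)\le K\big(\Phi(h)-\Phi_M^*\big).
\end{equation}
In particular, the minimizers of $\Phi$ are exactly the decimations whose site set minimizes $U$. In the following two cases every set $S$ of size $M$ satisfies
\begin{equation}\label{eq:sites}
U(S)-U_M^*\ge\gamma\,\nu(S),
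\end{equation}
with $\gamma>0$ independent of $N$, and the minimizers of $U$ are exactly the sets with $\nu(S)=0$.
\begin{enumerate}
\item[(a)] $d=1$ and $N=bM$, with integers $b\ge2$ and $M\ge3$. Here $\nu(S)$ counts the gaps between consecutive sites of $S$ whose length is not $b$, and $\gamma=\gamma(J,b)$. The minimizers are the cosets of $b\mathbb Z$.
\item[(b)] $d\ge2$, $n$ is even, $M=N/2$ and $J\le J_0$. Here $\nu(S)$ counts the edges with both ends in $S$ or both outside $S$, and $\gamma=\tau^2/2$. The minimizers are the two checkerboards.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Proof of \eqref{eq:stab}.} Take the decimation from Theorem \ref{thm:rigid}. After changing signs and order, write $h=x_S+\xi$, so that $\E|\xi|_1=2\cE$ and $\E|\xi|^2=4\cE$. Put $\Delta=A-C^{-1}$. By \eqref{eq:white},
\begin{equation}\label{eq:split}
\Phi(h)-\Phi(x_S)=D(h)+\tr\big(\Delta(\Sigma_h-\Sigma_S)\big).
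\end{equation}
Let $r=x-V_Sx_S$ and $\zeta=V_S\xi$, so that $x=V_Sh+r-\zeta$. Let $\Pi$ be the projection onto the span of $1,h_1,\dots,h_M$. Then $x-\Pi_hx=(1-\Pi)(r-\zeta)$. With $v=\Pi(r-\zeta)$, orthogonality gives
\[
\tr\big(\Delta(\Sigma_h-\Sigma_S)\big)=-2\,\E\,r^T\Delta\zeta+\E\,\zeta^T\Delta\zeta-\E\,v^T\Delta v .
\]
By Lemma \ref{lem:ising}(c), $|r_i|\le K$, $\E|\zeta|_1\le K\cE$ and $\E|\zeta|^2\le K\cE$. So the first two terms have modulus at most $K\|\Delta\|_\Sigma\cE$. The coordinates of $r$ are centred and orthogonal to those of $x_S$, and $\Cov r\preceq\sigma^2I$. Hence, by \eqref{eq:easy},
\[
\E|\Pi r|^2\le\sigma^2\tr(\Pi_h\Pi_r)\le\sigma^2\big(M-\tr(\Pi_h\Pi_{x_S})\big)\le K\cE .
\]
Thus $\E|v|^2\le K\cE$. Altogether, the last term in \eqref{eq:split} has modulus at most $K\|\Delta\|_\Sigma\cE\le K\|\Delta\|_\Sigma D(h)$.

In case (II), $\|\Delta\|_\Sigma=\alpha$. In case (I), Lemma \ref{lem:ising}(d) and a Neumann series give $\|\Delta\|_\Sigma\le K\tau$ for small $J$. So for small enough $\alpha_0$ and $J_0$,
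\[
\Phi(h)-\Phi(x_S)\ge D(h)/2\ge\cE/K .
\]
In both cases $\Phi(x_S)-\Phi_M^*=\alpha(U(S)-U_M^*)$, using \eqref{eq:white} in case (II). This proves \eqref{eq:stab}.

\medskip\noindent\emph{Case (a).} Let $i$ and $i+g$ be consecutive sites of $S$, and put $s=x_ix_{i+g}$. For $0\le p<g$, the conditional mean and variance of $x_{i+p}$ given $x_S$ are
\[
\frac{\tau^px_i+\tau^{g-p}x_{i+g}}{1+\tau^gs}\qquad\text{and}\qquad\frac{(1-\tau^{2p})(1-\tau^{2g-2p})}{(1+\tau^gs)^2}.
\]
The mean is an odd function of two signs, so it is linear in them. Hence $U(S)$ is the sum of the expected conditional variances. The probability of the value $s$ is $(1+\tau^gs)(1+\tau^{N-g}s)/(2+2\tau^N)$, which gives
\[
\E(1+\tau^gs)^{-2}=\frac{1-\tau^N}{(1+\tau^N)(1-\tau^{2g})}.
\]
Write $\tau=e^{-a}$. Summing over $p$ and over the gaps $g_1,\dots,g_M$,
\[
U(S)=\tanh\frac{aN}2\,\sum_{j=1}^Mu(g_j),\qquad u(g)=g\coth(ag)-\coth a .
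\]
The function $u$ is strictly convex, since $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$. So $u(g)-u(b)-u'(b)(g-b)$ has a positive lower bound, depending on $J$ and $b$, over the positive integers $g\ne b$. As $\sum_j(g_j-b)=0$ and $\tanh(aN/2)\ge\tanh(a/2)$, the claims follow.

\medskip\noindent\emph{Case (b).} Implied constants here depend only on $d$. By Lemma \ref{lem:ising}(d), for small $\tau$ we can write $C^{-1}=\omega(I-Q)$, where $\omega=1+O(\tau^2)$ is a scalar, $Q$ has zero diagonal and $\|Q-\tau\mathsf A\|_*=O(\tau^2)$. Let $T=\Lambda\setminus S$. The Schur complement formula and a Neumann series give
\[
U(S)=\tr\big[((C^{-1})_{TT})^{-1}\big]=\omega^{-1}\sum_wQ(w)\,\mathbf 1\{w\subset T\}.
\]
The sum is over closed sequences of sites $w=(w_0,\dots,w_m=w_0)$ with $m\ge0$, and $Q(w)=\prod_iQ_{w_{i-1}w_i}$. Call $w$ \emph{pure} if all its sites have the same parity, and put
\[
U^\circ=\omega^{-1}\sum_wQ(w)\,\mathbf 1\{w\text{ is pure and }w_0\in T\}.
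\]
By translation invariance, $U^\circ$ is the same for all $T$ of size $N/2$. It equals the value of $U$ at a checkerboard.

Call the edges counted by $\nu=\nu(S)$ \emph{bad}. Join consecutive sites of $w$ by shortest paths, chosen compatibly with translations, and let $\ell(w)$ be their total length. If these paths contain no bad edge, membership of $T$ alternates along them, and the two indicators agree. So for each $w$ starting at $0$, the indicators differ on at most $\ell(w)\nu$ of its translates.

The graph is regular and $|S|=|T|$, so exactly $\nu/2$ edges lie inside $T$. The sequences $(i,k,i)$ along edges therefore contribute $(\tau^2+O(\tau^3))\nu$ to $\omega(U(S)-U^\circ)$. All other sequences contribute in modulus at most
\[
\nu\Big(\sum_{|k|\ge2}2|k|Q_{0k}^2+\sum_{m\ge3}\|Q\|_*^m\Big)=O(\tau^3)\,\nu,
\]
where we used $\ell(w)\le\prod_i(1+|w_i-w_{i-1}|)$. After decreasing $J_0$, we get $U(S)-U^\circ\ge\tau^2\nu/2$.
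\end{proof}

\begin{remark}\label{rem:low}
The restriction on $J$ in case (I) cannot be dropped. Let $d=1$, $N=2M\ge6$ and $A=I$. By the computation in case (a), a best decimation keeps the even sites and reconstructs an odd site as $\frac12\tanh(2J)(x_{i-1}+x_{i+1})$. Keep this decoder, but flip the block spin at $0$ on the event $(x_{-2},\dots,x_2)=(+,-,+,-,+)$. On this event the squared error at the sites $-1,0,1$ changes from $2(1+\tanh2J)^2$ to $6$, and nothing else changes. So no decimation is optimal when $\tanh2J>\sqrt3-1$. Metric (II) covers these couplings.
\end{remark}

\section{The correspondence for deep neural networks}

We return to the network of Section 2.1. Call its architecture \emph{admissible} if two conditions hold. First, each layer is at least as wide as every later read-out layer. Second, there are sets $S_l^*\subset\Lambda$ for $l\in\cR$, decreasing in $l$, with $|S_l^*|=M_l$ and $U(S_l^*)=U_{M_l}^*$. There are two main examples.
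\begin{itemize}
\item In any dimension, only the output layer is read out, $M_L\le N$, and the hidden layers have arbitrary widths $M_l\ge M_L$.
\item On the chain, every layer is read out and $M_l=N/2^l$, where $N/2^L\ge3$ is an integer. This is admissible by Theorem \ref{thm:opt}(a).
\end{itemize}

\begin{theorem}\label{thm:deep}
Take an admissible architecture and metric (I) or (II). Let $0<\lambda\le e^{-2}$ and $\epsilon_\lambda=\lambda\log^2(1/\lambda)$, and train with the schedule of Lemma \ref{lem:anneal}. The statements below hold simultaneously for all $l\in\cR$ at every global minimizer of $\cL$. They also hold at $\Theta_t$, with probability tending to $1$ as $t\to\infty$. The constant $K'$ depends only on $d,\bar J,J,\alpha$ and $N/M_l$.
\begin{enumerate}
\item[(a)] There is a decimation whose site set $S_l$ and distance $\cE_l$ from $h^{(l)}$ satisfy
\[
\cE_l+\alpha\big(U(S_l)-U_{M_l}^*\big)\le KLN\epsilon_\lambda .
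\]
\item[(b)] Let $d=1$ and $M_l=N/b\ge3$ for an integer $b\ge2$. Then
\[
\big|\hat J(h^{(l)})-J^{[b]}\big|\le K'L\epsilon_\lambda
\]
whenever the right side is at most $1$. If $K'LN\epsilon_\lambda<1$, then $S_l$ is a coset of $b\mathbb Z$. In that case, after reordering and sign changes, the law of $h^{(l)}$ is within total variation distance $KLN\epsilon_\lambda$ of $\mu_{M_l,J^{[b]}}$.
\item[(c)] Let $d\ge2$, $n$ be even, $M_l=N/2$ and $J\le J_0$. If $K'LN\epsilon_\lambda<1$, then $S_l$ is a checkerboard.
\end{enumerate}
\end{theorem}

Here $\cE_l$ and the law of $h^{(l)}$ are computed with the parameters held fixed. The probability that tends to $1$ refers to the initialization and the training noise.

\begin{proof}
We first construct parameters with small loss. Put $R=\log(1/\lambda)\ge2$. In layer $k$, use one neuron for each site of $S_l^*$, where $l$ is the first read-out layer with $l\ge k$. In the first layer, the neuron for site $i$ computes $f(Rx_i)$. In a later layer it computes $f(4Ru-2R)$, where $u$ is the neuron for site $i$ in the preceding layer. Admissibility makes this possible. All other weights and biases are zero.

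Since $2f(z)-1=\tanh(z/2)$, the neuron for site $i$ in layer $k$ satisfies $2u-1=m_kx_i$, where $m_1=\tanh(R/2)$ and $m_{k+1}=\tanh(Rm_k)$. By induction, $m_k\ge\tanh(R/2)>\frac12$. So each block spin differs from its input spin with probability at most $f(-R)\le\lambda$.

For $l\in\cR$ take $c^{(l)}=0$ and $V^{(l)}=V_S$, with $S=S_l^*$. The reconstruction error is $r-V_S\xi$, where $r=x-V_Sx_S$ and $\xi=h^{(l)}-x_S$. The cross term vanishes, because $\E[\xi\mid x]=(m_l-1)x_S$ is orthogonal to $r$. Since $\|A\|$ and $\|V_S\|$ are at most $K$,
\[
\E\big|x-V^{(l)}h^{(l)}\big|_A^2\le\Phi_{M_l}^*+KN\lambda .
\]
Each layer contributes at most $20R^2N+KN$ to $|\Theta|^2$. Hence
\[
\min\cL\le\frac12\sum_{l\in\cR}\Phi_{M_l}^*+KLN\epsilon_\lambda .
\]

Now let $\Theta$ satisfy $\cL(\Theta)\le\min\cL+LN\epsilon_\lambda$. By Lemma \ref{lem:anneal}, this holds at $\Theta_t$ with probability tending to $1$. Since $\cL(\Theta)\ge\frac12\sum_{l\in\cR}\Phi(h^{(l)})$,
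\[
\sum_{l\in\cR}\big(\Phi(h^{(l)})-\Phi_{M_l}^*\big)\le KLN\epsilon_\lambda .
\]
Every term is nonnegative by \eqref{eq:stab}, and the same inequality gives (a).

In cases (b) and (c), \eqref{eq:sites} yields $\nu(S_l)\le KLN\epsilon_\lambda/(\alpha\gamma)$. If this bound is below $1$, the integer $\nu(S_l)$ vanishes. This proves (c) and the claim about cosets. The vector $h^{(l)}$ differs from its decimation with probability at most $\cE_l$, so Lemma \ref{lem:rg} gives the total variation bound.

It remains to bound the coupling without assuming that $N\epsilon_\lambda$ is small. Write $M=M_l$, $S=S_l$ and $\nu=\nu(S)$. Each neuron occurs in two terms of the sum defining $\rho$, so $|\rho(h^{(l)})-\rho(x_S)|\le4\cE_l/M$. The correlation $C_{0g}=(\tau^g+\tau^{N-g})/(1+\tau^N)$ is positive and decreases with the cyclic distance, and $C_{0b}=\rho_M(J^{[b]})$. The natural cyclic order of $S$ gives $\rho(x_S)\ge C_{0b}-\nu/M$. All but at most $2\nu$ sites of $S$ are at distance at least $b$ from the rest of $S$, so $\rho(x_S)\le C_{0b}+2\nu/M$. Therefore
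\[
\big|\rho(h^{(l)})-\rho_M(J^{[b]})\big|\le\frac{4\cE_l+2\nu}M\le Kb\Big(1+\frac1{\alpha\gamma}\Big)L\epsilon_\lambda .
\]
By Lemma \ref{lem:ising}(a) for the ring of $M$ sites,
\[
\rho_M'(J')=\frac1M\Var_{\mu_{M,J'}}\Big(\sum_jx_jx_{j+1}\Big)\ge e^{-8(J+1)}\qquad(0<J'\le J+1).
\]
Since $J^{[b]}\le J$, inverting $\rho_M$ proves (b) with $K'=e^{8(J+1)}Kb\,(1+1/(\alpha\gamma))$.
\end{proof}

For the chain with $M_l=N/2^l$, let first $t\to\infty$ and then $\lambda\to0$. The couplings of the trained layers converge in probability to numbers $J^{(l)}$ with
\[
J^{(0)}=J,\qquad J^{(l)}=\tfrac12\log\cosh\big(2J^{(l-1)}\big)\qquad(l=1,\dots,L).
\]
So the laws of successive layers obey the RG recursion. The output coupling $J^{(L)}$ tends to $J^*=0$ doubly exponentially in the depth.

\begin{remark}
The identification becomes exact at a positive value of $\lambda$. Suppose that rounding $2u_j^{(l)}-1$ to a sign disagrees with the decimation at some input $x$. Then $\cE_l\ge\mu(x)/2$. So if $KLN\epsilon_\lambda<\frac12\min_x\mu(x)$, each rounded read-out layer equals its decimation on every input.
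\end{remark}

\section{Conclusion and future work}

We have shown that a fully connected sigmoid network, trained by simulated annealing on the loss \eqref{eq:loss}, learns decimation from Ising data. The result determines the learned map and, on the chain, the law and coupling constant of every read-out layer. It rests on a stability estimate that holds for all binary coarse grainings, so it also applies to near-minimizers in other architectures that can approximate an optimal decimation.

Several questions remain open. Our constants $J_0$ and $\alpha_0$ are very small, and we do not know the exact coupling at which decimation stops being optimal for the ordinary squared error. We use the population loss and give no bound on the training time, and the analysis of stochastic gradient descent would need a different argument. Finally, the proof requires bounded susceptibility, so it does not reach the critical point in dimensions $d\ge2$.

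\end{document}
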